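# Short proofs for twenty Hopf-like bifurcations in piecewise-smooth dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary solution of a planar piecewise-smooth system can emit a small limit cycle in many ways. Simpson classified twenty such bifurcations and determined the criticality, uniqueness, amplitude and period in each. We give a short, self-contained proof of the whole classification under the original smoothness hypotheses. For boundary equilibrium bifurcations, one energy identity shows that the return map divided by its argument is monotone. This treats foci, nodes and impacts together. For a square-root singularity, an invariant cone replaces slow-fast analysis. At folds and foci, a first integral and a quadratic change of variable replace series expansions of the flow.

## I. Introduction

Oscillations in mechanical, electrical and biological systems often begin when a steady state loses stability. For smooth differential equations the usual cause is a Hopf bifurcation. Switches, impacts and thresholds allow many others. Simpson [1, 2] identified twenty *Hopf-like bifurcations* (HLBs) in the plane, and the main result of [1] is a quantitative theorem for each. Here we prove all twenty theorems (Table I) without using any lemma from that paper.

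| HLB | mechanism | $(a,b)$ | Theorem |
|---|---|---|---|
| 1, 2, 4 | two equilibria reach the switching line | $(1,0)$ | IV.1 |
| 3, 20 | focus with sliding or a square root | $(1,0)$ | IV.2 |
| 11–13 | impacts | $(1,0)$ | IV.3 |
| 5, 6; 7 | slipping foci and folds | $(1,0)$; $(\frac12,\frac12)$ | V.1 |
| 8, 9; 10 | fixed foci and folds | $(1,0)$; $(\frac12,\frac12)$ | V.2 |
| 15, 16 | hysteresis, delay at a pseudo-equilibrium | $(1,1)$ | VI.1 |
| 17; 18 | hysteresis; delay at a two-fold | $(\frac13,\frac13)$; $(\frac12,\frac12)$ | VI.2 |
| 14; 19 | impulses; intersecting switching lines | $(1,0)$; $(1,1)$ | VII.1; VII.2 |

*Table I. The amplitude scales as $|\mu|^a$ and the period as $|\mu|^b$.*

The hardest step is uniqueness of the cycle in HLBs 1, 2, 4 and 11–13, which is a global question about a piecewise-linear system. The proof in [1, 3] follows [4, 5]. It parametrises return maps by flight time, differentiates them twice, and argues twice by contradiction. Carmona, Fernández-Sánchez and Novaes [6, 7] avoid flight times for piecewise-linear systems without sliding. They use an integral characterisation of the half-maps and study their contact with a hyperbola. Our replacement is Lemma III.3, whose proof takes a few lines and accommodates the sliding region of HLB 4 at no extra cost.

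The ingredients have precedents. Our energy function has the Dulac–Cherkas form used for Liénard systems by Gasull and Giacomini [9], and da Cruz and Torregrosa [10] extended that method to piecewise systems. Xu and Yu [8] combine Liouville's formula with a different, unweighted energy identity. First integrals and Poincaré's normal form are classical. For return maps at folds and foci see [11–14], and for degenerate versions of HLBs 5–7 and 17–18 see [15, 16]. The blow-up and the time-reversal reductions are taken from [1].

Two details of the May 2019 version of [1] need correction. In HLBs 8–10, 17 and 18 the coefficients must be evaluated in coordinates with clockwise rotation, since $\sigma$ and $\chi$ below change sign under $y\mapsto-y$. In HLB 20 a sign inside the logarithm in the period must be reversed.

Section II fixes conventions and §III describes the return maps. The theorems occupy §§IV–VII, and §VIII contains closing remarks. Proofs are in the appendices.

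## II. Fundamentals of Filippov systems

We consider
$$(\dot x,\dot y)=\begin{cases}F_L(x,y;\mu),&x<0,\\ F_R(x,y;\mu),&x>0,\end{cases}\qquad F_J=(f_J,g_J).$$
Smoothness is joint in $(x,y,\mu)$. Where $f_Lf_R<0$ on $x=0$, solutions slide according to [11]
$$\dot y=\frac{N}{f_L-f_R},\qquad N=f_Lg_R-f_Rg_L .$$

For a single field, $a_0,a_1,a_2$ denote $f,f_x,f_y$ at the origin, and $b_0,b_1,b_2$ denote $g,g_x,g_y$. We write the eigenvalues of $DF$ as $\lambda\pm{\rm i}\omega$, and put $\nu=\lambda/\omega$ and $\delta=\lambda^2+\omega^2$. At a focus $\omega>0$, and we allow $\lambda=0$. At a node $\omega$ is imaginary and non-zero. An equilibrium is *admissible* if it lies in the half-plane of its field, and *virtual* if it lies in the other.

When $a_0=0\ne a_2$ we assume $a_2>0$, that is, clockwise rotation; otherwise first reflect $y$. Then $f(0,\zeta(\mu);\mu)=0$ defines $\zeta(\mu)$. The point $(0,\zeta)$ is a *fold* if $g\ne0$ there. It is *invisible* if $g_L>0$ (left field) or $g_R<0$ (right field). An *excursion* is an orbit segment in an open half-plane with both ends on $x=0$.

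All statements hold in a fixed neighbourhood of $(x,y;\mu)=(0,0;0)$, and error terms are uniform there. A *cycle* is any non-constant periodic solution in that neighbourhood, with or without sliding. The usual conclusion is:

> **(H)** If $\alpha<0$, there is exactly one cycle for $\mu>0$, it is stable, and there is none for $\mu<0$. If $\alpha>0$, there is exactly one cycle for $\mu<0$, it is unstable, and there is none for $\mu>0$.

The *extremes* of a cycle are its largest and smallest $x$ and $y$-values. We write $Q\propto|\mu|^a$ if $Q/|\mu|^a$ converges. The limits below are non-zero, except that one $y$-extreme can always be moved by a $\mu$-dependent translation. We write $A\asymp B$ if $A/B$ lies between positive constants.

## III. Return maps

### A. Tools from analysis

We use smooth dependence of solutions and the implicit function theorem (IFT). We also use two textbook facts [17]: a closed orbit of a planar $C^1$ field surrounds an equilibrium, and it cannot lie in a simply connected region where the divergence has one strict sign (Bendixson). Finally, if an orbit runs from $(0,r)$ to $(0,\Pi(r))$ in time $T$ and arrives transversally, Liouville's formula gives
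$$f(0,\Pi)\,\Pi'(r)=f(0,r)\exp\int_0^T\operatorname{div}F\,dt.\tag{1}$$

Let $D(r;\mu)$ be $C^1$ in $r$ for small $r>r_-(\mu)\ge0$, where $r_-^n=o(\mu)$. For $AB\neq0$, we write $D\simeq B\mu+Ar^n$ if the difference is $o(|\mu|+r^n)$ and also $D_r\sim nAr^{n-1}$ whenever $r^n\asymp|\mu|$. With $n=1$, any $C^1$ function vanishing at the origin is $\simeq$ its linear part.

**Lemma III.1.** *If $D\simeq B\mu+Ar^n$, then $D$ has no zero when $AB\mu>0$ and exactly one when $AB\mu<0$. At this zero $r^n\sim-B\mu/A$, and $D_r$ has the sign of $A$.*

In our applications $P$ is an increasing return map, so its periodic points are fixed. The function $D$ has the sign of $P-r$, and at a zero $D_r$ has the sign of $P'-1$. If $B>0$, Lemma III.1 then gives (H) with $\operatorname{sgn}\alpha=\operatorname{sgn}A$.

### B. The return map at a focus or a fold

Suppose the origin is a focus or a fold for all small $\mu$. At a focus, let $\Pi(r)$ be the next intersection of the orbit of $(0,r)$ with $x=0$, and put $E={\rm e}^{\pi\nu}$. At a fold, let $\Pi(r)$ be the other intersection, so that $\Pi$ is an involution, and put $E=1$.

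At a focus, let $\eta=\lambda+{\rm i}\omega$ and $z=y+(\eta-b_2)x/a_2$. Write the quadratic part of $\dot z$ as $Q_0z^2+Q_1xz+Q_2x^2$, and define
$$C_0=\frac{Q_0}{\eta}-\frac{a_2Q_1}{\delta}+\frac{2a_2^2Q_2}{\delta(\lambda-3{\rm i}\omega)},\qquad \chi_{\rm focus}=\operatorname{Re}\big[(1+{\rm i}\nu)C_0\big].$$

At a fold, let $q=f/g$, and let $\ell_i$ be the coefficient of $y^i$ in $\ln|q(0,y)/y|$. With derivatives taken at the origin, define
$$\sigma=q_x-\ell_1=\frac{a_1+b_2}{b_0}-\frac{f_{yy}}{2a_2},\qquad L_2=\ell_2-\frac{q_{xy}}2,\qquad L_3=\ell_3-\frac{q_{xyy}}6+\frac{q_{xx}q_y}3,$$
$$\chi_{\rm fold}=\tfrac{22}{9}\sigma^3-2\sigma L_2-3L_3 .$$
Multiplied out, these are the coefficients $\chi_{\rm focus}$, $\sigma_{\rm fold}$ and $\chi_{\rm fold}$ of [1]. For example, $(y-y^2,-x)$ has $\chi_{\rm focus}=\frac13$, and $(y-y^4,-1)$ has $\chi_{\rm fold}=3$.

**Lemma III.2.** *Let $F$ be $C^j$, $j\ge1$.*

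*(a) $\Pi'\to-E$ as $(r,\mu)\to0$. At a focus the flight time tends to $\pi/\omega$, and the orbit divided by $r$ converges to that of the linear part. At a fold the flight time is $\sim2|r/b_0|$, and the extreme $x$-value is $\sim-a_2r^2/(2b_0)$.*

*(b) If $j\ge2$, then $\ln(-\Pi/r)$ is $C^1$ in $(r,\mu)$, as is the flight time at a focus. With $\chi=\chi_{\rm focus}$ at a focus and $\chi=\sigma/3$ at a fold,*
$$\ln(-\Pi/r)=\ln E-(1+E)\chi r+o(r).$$

*(c) At a fold, $\Pi'$ is $C^{j-1}$ in $(r,\mu)$. Up to order $r^{\min(j,4)}$,*
$$\Pi(r)=-r+\tfrac23\sigma r^2-\tfrac49\sigma^2r^3+\tfrac2{15}\chi_{\rm fold}r^4+\cdots.$$

*(d) At a fold there is a $C^j$ first integral $K=h(y)-(2b_0/a_2+o(1))x$ with $h(0)=0$. If $j\ge2$, then $h'(y)=2y-2\sigma y^2+o(y^2)$.*

### C. The return map near a boundary equilibrium

Suppose

> **(B)** $F$ is $C^2$, $F(0,0;0)=0$, $a_2>0$, $\delta>0$, and $\beta=f_\mu g_y-g_\mu f_y>0$ at the origin.

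The equilibrium then has $x=-\beta\mu/\delta+O(\mu^2)$. Blow up by $x=\varepsilon X$, $y=\zeta(\mu)+\varepsilon Y$, $\mu=\varepsilon m$. The new field is $C^1$ in $(X,Y,m,\varepsilon)$. At $\varepsilon=0$ it is affine, with
$$\ddot X=2\lambda\dot X-\delta X-\beta m,\qquad \dot X=a_2Y\ \text{ on }X=0.\tag{2}$$

Fix a half-plane and a sign of $\mu$. We say $F$ is of *type A* if its equilibrium is an admissible unstable focus, and of *type V* if it is a virtual stable focus or node. In both types,
$$\lambda\mu x<0\quad\text{throughout the half-plane.}\tag{3}$$
If an excursion starts at distance $r$ from the fold, let $p(r;\mu)$ be the distance at which it ends. Let $p_0(r;m)$ be the same map for (2).

**Lemma III.3.** *In types A and V, with $m\ne0$, the map $p_0$ is defined and positive for all $r>0$, and*
$$0<\frac{r\,p_0'}{p_0}<1 .$$
*In type A also $p_0(0;m)>0$.*

The quantity $rp_0'/p_0$ is the slope in logarithmic coordinates, so it is multiplicative under composition.

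Extend $p_0$ by $p_0(\rho;0)=E\rho$, with $E=0$ at a stable node, and by $p_0(0;m)=0$ in type V.

**Lemma III.4.** *In types A and V, let $\varepsilon\to0$ and $(r,\mu)/\varepsilon\to(\rho,m)$. Then $p(r;\mu)/\varepsilon\to p_0(\rho;m)$. In type V with $\rho=0\ne m$, also $p/r\to1$.*

**Lemma III.5.** *If the equilibrium is an admissible node, its half-plane contains no excursion.*

Flight times are needed only to state periods. Put
$$\varrho(s;\nu)=1-{\rm e}^{\nu s}(\cos s-\nu\sin s),\qquad G(s;\nu)=\frac{{\rm e}^{-\nu s}\varrho(s;\nu)}{\sin s}.$$
The solution of (2) with $X(0)=0$ and $\dot X(0)=v_0$ is
$$X=\frac{v_0}{\omega}{\rm e}^{\lambda t}\sin\omega t-\frac{\beta m}{\delta}\varrho(\omega t;\nu).\tag{4}$$
Suppose $\lambda m\ne0$ and it returns at time $T$ with velocity $v_1$. Then $\sin\omega T\neq0$, and (4) and its time reversal give
$$v_0=\frac{\beta m\omega}{\delta}G(\omega T;\nu),\qquad -v_1=\frac{\beta m\omega}{\delta}G(\omega T;-\nu).\tag{5}$$

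## IV. Boundary equilibrium bifurcations

### A. Two equilibria — HLBs 1, 2 and 4

Put $d=\zeta_L-\zeta_R$ and $d_1=d'(0)$. For a continuous system $d\equiv0$.

**Theorem IV.1.** *Let $F_L$ and $F_R$ satisfy (B), with $\lambda_L>0>\lambda_R$ and a focus on the left. The left equilibrium is admissible for $\mu>0$ and the right one for $\mu<0$. A continuous system has no other stationary solution.*

- *(HLBs 1, 4) If the right equilibrium is a focus and $d_1\ge0$, then (H) holds with $\alpha=\nu_L+\nu_R$.*
- *(HLB 2) If it is a node and the system is continuous, there is exactly one cycle for $\mu>0$, it is stable, and there is none for $\mu<0$.*

*The extremes are $\propto|\mu|$. The period is $T_L+T_R+O(\mu)$, where*
$$\kappa_LG(\omega_LT_L;\mp\nu_L)+\kappa_RG(\omega_RT_R;\pm\nu_R)=\pm d_1,\qquad \kappa_J=\frac{\beta_J\omega_J}{a_{2J}\delta_J}.$$

### B. Sliding and a square-root singularity — HLBs 3 and 20

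**Theorem IV.2.** *Let the left field satisfy (B) and have an unstable focus. Assume one of the following.*

- *(HLB 3) $F_R$ is $C^2$, $a_{0R}<0$, and $\gamma=a_{2L}b_{0R}-b_{2L}a_{0R}<0$. Put $k=\gamma/a_{0R}$.*
- *(HLB 20) The system is $F(x,y;z;\mu)$, where $F$ is $C^2$ and $z=\sqrt{\max(x,0)}$. With $(a_4,b_4)=F_z(0)$, we have $a_4<0$ and $\gamma=a_4b_2-a_2b_4>0$. Put $k=-\gamma/a_4$.*

*There is a unique stationary solution. For $\mu>0$ it is the focus. For $\mu<0$ it is a stable pseudo-equilibrium (HLB 3) or a stable node in $x>0$ (HLB 20).*

*There is exactly one cycle for $\mu>0$, it is stable, and there is none for $\mu<0$. Its largest $x$-value is $0$ (HLB 3) or $\propto\mu^2$ (HLB 20), and its other extremes are $\propto\mu$. If $\hat s\in(\pi,2\pi)$ is the first positive zero of $\varrho(\cdot\,;\nu)$ for the left field, the period is*
$$\frac{\hat s}{\omega}+\frac1k\ln\Big(1-\frac k\omega{\rm e}^{\nu\hat s}\sin\hat s\Big)+O(\mu).$$

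### C. Impacting systems — HLBs 11–13

Here orbits follow $F$ in $x<0$ and jump by $y\mapsto\phi(y;\mu)$ at $x=0$. We assume $\operatorname{sgn}f(0,y;\mu)=\operatorname{sgn}y$, and $\operatorname{sgn}\phi=-\operatorname{sgn}y$ for $y\ge0$.

**Theorem IV.3.** *Let $F$ satisfy (B), let $\phi$ be $C^2$, and suppose $\gamma=-\phi_y(0;0)>0$ and $\lambda\ln\gamma<0$. At a focus put $\alpha=\ln\gamma+\pi\nu$.*

- *(HLB 11) At a focus with $\lambda\alpha<0$, there is exactly one cycle for $\mu>0$ and none for $\mu<0$.*
- *(HLBs 12, 13) At a focus with $\lambda\alpha>0$, or at a node, there is exactly one cycle for $\mu<0$ and none for $\mu>0$.*

*The cycle is stable if $\alpha<0$ and unstable if $\alpha>0$, with $\lambda$ in place of $\alpha$ at a node. Its smallest $x$-value and its $y$-extremes are $\propto|\mu|$. Its period is $T+O(\mu)$, where $\gamma{\rm e}^{2\lambda T}\varrho(\omega T;-\nu)=\varrho(\omega T;\nu)$.*

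## V. Slipping and fixed foci and folds

In this section each $(0,\zeta_J(\mu))$ is a focus or an invisible fold of $F_J$ for all small $\mu$, and $\zeta_J(0)=0$. Let $\Gamma$ be the segment joining these points. Put $T_0=2/b_{0L}-2/b_{0R}$.

### A. Slipping — HLBs 5–7

**Theorem V.1.** *Suppose $\beta=\zeta_L'(0)-\zeta_R'(0)>0$. Then $\Gamma$ is an attracting sliding region for $\mu<0$ and a repelling one for $\mu>0$, and (H) holds in each of the following cases.*

- *(HLB 5) Two foci, $C^1$ fields, $\alpha=\nu_L+\nu_R$. The extremes are $\propto|\mu|$, and the period tends to $\pi/\omega_L+\pi/\omega_R$. For $\mu<0$ let $\gamma=a_{2L}b_{2R}-a_{2R}b_{2L}$. The right focus is stable and the left unstable if $\gamma<0$, and the reverse holds if $\gamma>0$.*
- *(HLB 6) Left focus and right fold, $C^1$ fields, $\alpha=\lambda_L$. The largest $x$-value is $\propto\mu^2$, the other extremes are $\propto|\mu|$, and the period tends to $\pi/\omega_L$.*
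- *(HLB 7) Two folds, $C^2$ fields, $\alpha=\sigma_L-\sigma_R$. The $x$-extremes are $\propto|\mu|$, the $y$-extremes are $\propto\sqrt{|\mu|}$, and the period is $\sim T_0\sqrt{-3\beta\mu/\alpha}$.*

*The only stationary solution is the focus in HLB 6 and a pseudo-equilibrium in $\Gamma$ in HLB 7. It is stable for $\mu<0$ and unstable for $\mu>0$.*

### B. Fixed — HLBs 8–10

Now $\zeta_L\equiv\zeta_R\equiv0$. Here and in §VII we use the following conclusion for a given function $\Lambda(\mu)$.

> **(H′)** If $\Lambda(0)=0$ and $\beta=\Lambda'(0)>0$, then the origin is the only stationary solution, it is stable for $\mu<0$ and unstable for $\mu>0$, and (H) holds.

**Theorem V.2.** *(H′) holds in each of the following cases.*

- *(HLB 8) Two foci, $C^2$ fields, $\Lambda=\nu_L+\nu_R$, $\alpha=\chi_{{\rm focus},L}-\chi_{{\rm focus},R}$. The period is $\pi/\omega_L+\pi/\omega_R+O(\mu)$.*
- *(HLB 9) Left focus and right fold, $C^2$ fields, $\Lambda=\lambda_L$, $\alpha=\chi_{{\rm focus},L}-\sigma_R/3$. The period is $\pi/\omega_L+O(\mu)$.*
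- *(HLB 10) Two folds, $C^4$ fields, $\Lambda=\sigma_L-\sigma_R$, $\alpha=\chi_{{\rm fold},L}-\chi_{{\rm fold},R}$. The period is $\sim T_0\sqrt{-5\beta\mu/\alpha}$.*

*The extremes scale as in HLBs 5, 6 and 7 respectively.*

## VI. Switching with hysteresis and time delay

Here the fields do not depend on $\mu$, and $\mu>0$. With *hysteresis*, $F_L$ acts until $x=\mu$ and $F_R$ until $x=-\mu$. With *delay*, $F_L$ acts while $x(t-\mu)<0$ and $F_R$ while $x(t-\mu)>0$. In the latter case, as in [1], we consider only solutions whose switches are at least $\mu$ apart in time.

**Theorem VI.1 (HLBs 15, 16).** *Let the fields be $C^2$, with $a_{0R}<0<a_{0L}$, $N(0,0)=0$ and $\alpha=N_y(0,0)\neq0$. There is exactly one cycle. It is stable if $\alpha<0$ and unstable if $\alpha>0$. Its $x$-extremes are $\pm\mu$ with hysteresis and $\propto\mu$ with delay. Its period is $\ell\,(1/a_{0L}-1/a_{0R})\mu+O(\mu^2)$, where $\ell=2$ with hysteresis and $\ell=a_{0L}-a_{0R}$ with delay.*

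**Theorem VI.2 (HLBs 17, 18).** *Let the fields be $C^3$, each with an invisible fold at the origin. Put $\alpha=\sigma_L-\sigma_R$ and $\kappa=b_{0L}/a_{2L}-b_{0R}/a_{2R}$. There is no cycle if $\alpha>0$. If $\alpha<0$ there is exactly one, and it is stable. Its $y$-extremes are $\sim\pm r_*$, its $x$-extremes are $\propto r_*^2$, and its period is $\sim T_0r_*$, where*
$$r_*^3=\frac{3\kappa\mu}{|\alpha|}\ \text{ (hysteresis)},\qquad r_*^2=\frac{3(a_{2L}+a_{2R})\kappa\mu}{2|\alpha|}\ \text{ (delay)}.$$

## VII. Other mechanisms

### A. Impulsive systems — HLB 14

Let $F$ be $C^2$, with $F(0,0;\mu)=0$ and $DF(0,0;\mu)=\begin{pmatrix}\lambda&\omega\\-\omega&\lambda\end{pmatrix}$, $\omega>0$. In polar coordinates at $\mu=0$, write
$$\dot\rho=\lambda\rho+\rho^2\mathcal F(\theta)+o(\rho^2),\qquad \dot\theta=-\omega+\rho\,\mathcal G(\theta)+o(\rho).$$
On reaching $(0,r)$ with $r>0$, an orbit jumps to radius $R(r;\mu)$ and angle $\Theta(r;\mu)\in(-\frac{3\pi}2,\frac\pi2)$. Here $R$ is $C^2$, $R(0;\mu)=0$, and $\Theta$ is $C^1$. Put $\gamma=R_r(0;\mu)>0$ and $\phi=\Theta(0;\mu)$.

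**Theorem VII.1.** *(H′) holds with $\Lambda=\ln\gamma+\nu(\phi+\frac{3\pi}2)$ and*
$$\alpha=\frac{R_{rr}}{2\gamma}+\nu\,\Theta_r+\frac1\omega\int_{-3\pi/2}^{\phi}{\rm e}^{-\nu(\theta+3\pi/2)}(\mathcal F+\nu\mathcal G)\,d\theta$$
*at $r=\mu=0$. The amplitude is $\propto|\mu|$, and the period is $(\phi+\frac{3\pi}2)/\omega+O(\mu)$.*

### B. Intersecting switching manifolds — HLB 19

Number the quadrants clockwise, starting with $x,y>0$. In quadrant $j$ let a $C^2$ field $(f_j,g_j)$ act. Suppose the signs of these fields at the origin are $(+,-)$, $(-,-)$, $(-,+)$, $(+,+)$. At the origin put
$$m_j=g_j/f_j,\qquad \xi_j=(\partial_x-m_j\partial_y)\ln|g_j/f_j|.$$

**Theorem VII.2.** *(H′) holds with*
$$\Lambda=\ln\frac{m_2m_4}{m_1m_3},\qquad \alpha=\frac{\xi_1-\xi_2}{m_1}+\frac{\xi_3-\xi_4}{m_4}.$$
*The extremes are $\propto|\mu|$, and the period is*
$$\frac{2\beta|\mu|}{|\alpha|}\Big(-\frac1{g_1}+\frac1{f_2m_1}-\frac1{f_3m_4}+\frac1{g_4}\Big)+o(\mu).$$

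## VIII. Discussion

Lemma III.3 explains the hypothesis $d_1\ge0$ in HLB 4. Each half-map contracts in logarithmic coordinates. A repelling sliding region inserts the translation $r\mapsto r+d_1$, which does not expand in these coordinates. An attracting region inserts an expansion, and three cycles can then occur [3].

Identity (6) below holds for every $\delta$. Consider a continuous piecewise-linear system with traces of opposite signs and $\beta m\ne0$. The right side of (6) has the same sign in both half-planes, so all crossing cycles are hyperbolic and have the same stability. This is the central step in the proof of the Lum–Chua conjecture in [6].

Our arguments use planarity throughout and say nothing about higher dimensions.

## Appendix A: Proofs of the lemmas

**Proof of Lemma III.1.** Every small zero satisfies $r^n/\mu\to-B/A$. If $AB\mu<0$, consider the interval on which $r^n$ is within a factor $2$ of $-B\mu/A$. There $D$ is strictly monotone and changes sign. ∎

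**Proof of Lemma III.2.** *Focus.* The field $F(rX,rY;\mu)/r$ is $C^{j-1}$ in $(X,Y,r,\mu)$, and converges in $C^1$ to the linear part as $(r,\mu)\to0$. The linear orbit of $(0,1)$ returns transversally, at $(0,-E)$ after time $\pi/\omega$. This gives (a) and the smoothness in (b).

To first order $\dot z=\eta z$ and $\dot x=\bar\eta x+a_2z$. Hence $w=z-C_0z^2-C_1xz-C_2x^2$ satisfies $\dot w=\eta w+o(|w|^2)$ provided
$$(2\bar\eta-\eta)C_2=Q_2,\qquad \bar\eta C_1+2a_2C_2=Q_1,\qquad \eta C_0+a_2C_1=Q_0.$$
This triangular system gives the stated $C_0$. On $x=0$ we have $w=y-C_0y^2$. Integrating $\dot w/w$ over the half-turn, of duration $T$, gives
$$\ln(-\Pi/r)+{\rm i}\pi-C_0(\Pi-r)=\eta T+o(r).$$
Multiply by $1+{\rm i}\nu$ and take real parts. The term in $T$ vanishes, and (b) follows.

*Fold.* Orbits solve $dx/dy=q$. Let $H(x,y)$ be the $x$-value at which the orbit through $(x,y)$ meets $y=0$. Put $K=-2b_0H/a_2$ and $h=K(0,\cdot)$. We have $H_y=-qH_x$ and $H_x=\exp(-\int_0^yq_x\,ds)$, the integral being along the orbit. Therefore
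$$h'(y)=2y\,{\rm e}^{L(y)},\qquad L(y)=\ln\frac{q(0,y)}{q_y(0,0)\,y}-\int_0^yq_x\,ds .$$
The function $L$ is $C^{j-1}$ in $(y,\mu)$. The orbit is $x(s)=\frac12q_y(s^2-y^2)+o(y^2)$, so $L=-\sigma y+L_2y^2+L_3y^3+\cdots$ up to order $j-1$. This gives (d).

Write $h=y^2S$ with $S=2\int_0^1s\,{\rm e}^{L(sy)}ds$, and put $\psi=y\sqrt S$. Then $\psi'={\rm e}^L/\sqrt S$ is $C^{j-1}$ and $\psi'(0)=1$. Since $h=\psi^2$, we have $\Pi=\psi^{-1}(-\psi)$. This gives the smoothness in (b) and (c). It also gives (a), because $\dot y=b_0+o(1)$.

Finally $h=y^2+Ay^3+By^4+Cy^5+\cdots$, with
$$A=-\tfrac23\sigma,\qquad B=\tfrac12L_2+\tfrac14\sigma^2,\qquad C=\tfrac25\big(L_3-\sigma L_2-\tfrac16\sigma^3\big).$$
Solving $h(\Pi)=h(r)$ gives $\Pi=-r-Ar^2-A^2r^3+(2AB-2A^3-C)r^4+\cdots$. This is (c), and (b) follows. ∎

**Proof of Lemma III.3.** In type A, $X$ oscillates with growing amplitude. In type V it converges to a value outside the half-plane. In either case it returns to $0$ at a first time $T$. Put
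$$V=\dot X^2-2\lambda X\dot X+\delta X^2+2\beta mX .$$
By (2) and (3), during the excursion
$$\frac{d}{dt}\big({\rm e}^{-2\lambda t}V\big)=-2\lambda\beta m\,{\rm e}^{-2\lambda t}X>0.\tag{6}$$
On $X=0$ we have $V=a_2^2Y^2$. Hence $p_0^2>r^2{\rm e}^{2\lambda T}$, which also holds for $r=0$ in type A. The return is thus transversal, and (1) gives $rp_0'/p_0=r^2{\rm e}^{2\lambda T}/p_0^2\in(0,1)$. ∎

**Proof of Lemma III.4.** If the limiting orbit returns transversally, use continuous dependence. When $\rho=0$ in type A there is no early return, because $\ddot X=-\beta m+o(1)$ initially points into the half-plane. Three cases remain.

In type V with $\rho=0\neq m$, the acceleration $-\beta m+o(1)$ points out of the half-plane. The excursion lasts a time $o(1)$, and its initial and final speeds are asymptotically equal. Thus $p/r\to1$.

At a node with $m=0<\rho$, the limiting orbit tends to the origin inside the half-plane. Before returning, the perturbed orbit therefore enters any prescribed level ellipse of a quadratic Lyapunov function, and it stays inside. It does return, since its equilibrium is virtual and attracting. Thus $p/\varepsilon\to0$.

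By compactness, the cases treated so far give $p=O(r+|\mu|)$. This settles $\rho=m=0$. ∎

**Proof of Lemma III.5.** By symmetry take the half-plane $x>0$. In the coordinates $(x,v)=(x,\dot x)$,
$$\dot v=c+(2\lambda+o(1))v-(\delta+o(1))x,$$
where $c=-\beta\mu+O(\mu^2)>0$ by admissibility. On $v=\lambda x$ with $x\ge0$, the derivative of $v-\lambda x$ is $c+(\lambda^2-\delta+o(1))x>0$. An orbit entering $x>0$ therefore keeps $\dot x>\lambda x$ and cannot return. ∎

## Appendix B: Proofs for boundary equilibrium bifurcations

**Counting fixed points.** Fix the sign of $\mu$. For Theorems IV.1 and IV.3, cycles will correspond to fixed points of an increasing map $P(r;\mu)$. Let $\rho\,\Theta(\rho)$ be the corresponding map of the affine limit, with $|m|=1$. Lemma III.4, which applies to affine fields too, shows that $\Theta$ extends continuously to $[0,\infty]$, possibly with $\Theta(0)=\infty$. It also shows that
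$$P(r;\mu)/r\to\Theta(\rho)\quad\text{whenever }(r,\mu)\to0\text{ and }r/|\mu|\to\rho\in[0,\infty].$$

We shall find that $\Theta'<0$, $\Theta(0)>1$ and $\Theta(\infty)\ne1$. Along any sequence of fixed points with $(r,\mu)\to0$, every limit point of $r/|\mu|$ solves $\Theta=1$. So there are no small fixed points if $\Theta(\infty)>1$.

If $\Theta(\infty)<1$, then $\Theta=1$ has one root $\rho_*$, which is simple, and $r/|\mu|\to\rho_*$. Near $\rho_*$ the blown-up map and flight times are $C^1$ in $(\rho,\mu)$. The IFT gives exactly one fixed point, with multiplier in $(0,1)$. The cycle divided by $|\mu|$, and its period, are within $O(\mu)$ of those of the affine cycle.

**Proof of Theorem IV.1.** The claims about equilibria follow from $x=-\beta_J\mu/\delta_J+O(\mu^2)$. Take $\mu>0$. Then $F_L$ is of type A and $F_R$ of type V.

We first exclude sliding cycles. By Bendixson, a cycle is not a closed orbit of one field. It also cannot lie in the line $x=0$. The ends of a right excursion are on opposite sides of $\zeta_R$, so one of them is a crossing point. Every cycle therefore contains a left excursion.

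By Lemma III.4, and since orbits do not cross, every left excursion ends at least $c\mu$ above $\zeta_L$, for some $c>0$. As $d\ge-O(\mu^2)$, this point is above both folds. Likewise the next right excursion ends at least $c'\mu$ below $\zeta_R$, hence below both folds. So cycles only cross $x=0$.

With $r=y-\zeta_R$, the return map is
$$P(r)=d+p_L\big(d+p_R(r)\big).$$
In the affine limit $d$ becomes $d_1\ge0$, and $r\mapsto r+d_1$ has logarithmic slope in $(0,1]$. By Lemma III.3 the composition has logarithmic slope less than $1$, that is, $\Theta'<0$. Also $\Theta(0)=\infty$, and $\Theta(\infty)=E_LE_R$ equals ${\rm e}^{\pi\alpha}$ for two foci and $0$ with a node. This proves all claims for $\mu>0$.

For two foci, the substitution $(x,t,\mu)\mapsto(-x,-t,-\mu)$ preserves the hypotheses and reverses $\alpha$. This settles $\mu<0$. With a node, Lemma III.5 excludes cycles for $\mu<0$. Equating the end points of the two excursions using (5) gives the period equations. ∎

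**Proof of Theorem IV.3.** Here $\zeta\equiv0$. By Bendixson every cycle has an impact with $y>0$, and $P(r)=p(|\phi(r)|)$. The substitution $(y,t)\mapsto(-y,-t)$ preserves $\beta$ and reverses $\lambda$, $\ln\gamma$, $\alpha$ and stability. We may therefore choose the sign of $\lambda$.

For $\mu<0$ choose $\lambda<0$, which is type V. Since $r\mapsto\gamma r$ has logarithmic slope $1$, Lemma III.3 shows that $\Theta$ decreases from $\gamma>1$ to $\gamma E$. This limit is ${\rm e}^\alpha$ at a focus and $0$ at a node.

For $\mu>0$ and a focus choose $\lambda>0$, which is type A. Then $\Theta$ decreases from $\infty$ to ${\rm e}^\alpha$. For $\mu>0$ and a node, Lemma III.5 excludes cycles.

Counting fixed points now gives the three cases. The period equation is (5) with $v_0=-\gamma v_1$. ∎

**Proof of Theorem IV.2.** Let $u=y-\zeta(\mu)$, and let $c=-\beta\mu/a_2+O(\mu^2)$ be the value of $g$ at the fold of the left field. We claim that once an orbit reaches $x=0$ with $u>0$, a quantity $W=u+O(u^2)$ obeys
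$$\dot W=c-kW+O\big(W(W+|\mu|)\big)\tag{7}$$
until the orbit reaches the fold. In HLB 3 this is the sliding equation, with $W=u$.

In HLB 20, for $x\ge0$ and up to errors $O\big((|u|+z)(|u|+z+|\mu|)\big)$,
$$2z\dot z=f=a_2u+a_4z,\qquad \dot u=g=c+b_2u+b_4z.$$
Consider the cone $0\le z\le\vartheta u$, where $\vartheta=2a_2/|a_4|$. On the edge $z=0$ we have $f>0$. On the edge $z=\vartheta u$ we have $\dot z=-a_2/(2\vartheta)+o(1)$ and $\dot u=o(1)$. So orbits leave the cone only through its vertex, the fold. In the cone $z=O(u)$, and $W=u-b_4x/a_4$ satisfies (7).

Outside the cone $f<0$, so a cycle that visits $x>0$ lies in the cone when $x$ is largest. In HLB 3 no orbit enters $x>0$. Bendixson excludes closed orbits of the left field. In both cases, then, every cycle enters the regime (7).

For $\mu<0$ we have $c>0$, so $W$ never reaches $0$. The orbit either slides forever, or remains in $x>0$, where the divergence $a_4/(2z)+O(1)$ is negative. Hence there is no cycle.

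For $\mu>0$, $W$ reaches $0$ in finite time. At the fold $\dot u<0$, so the orbit must continue along the left field. It returns to $x=0$ with $u>0$, so the orbit of the fold is the only cycle. Nearby orbits merge with it in finite time, so it is stable.

By (4) with $v_0=0$, the left excursion takes time $\hat s/\omega+O(\mu)$. It ends at $u=\mu p_*+O(\mu^2)$, where
$$p_*=-\frac{\beta}{a_2\omega}{\rm e}^{\nu\hat s}\sin\hat s .$$
By (7) the remaining time is $\int_0^{p_*}dY/(\beta/a_2+kY)+O(\mu)$. This gives the period.

For the largest $x$-value in HLB 20, put $(Z,Y)=(z,u)/\mu$ and $dt=2z\,ds$. Then $dZ/ds=a_4Z+a_2Y+O(\mu)$ and $dY/ds=O(\mu)$. Also $Y\le p_*+O(\mu)$ throughout, by (7). Hence $\max Z\to a_2p_*/|a_4|$.

It remains to find the stationary solutions other than the focus. In HLB 3 the sliding field decreases in $u$ from the value $c$. It has a zero with $u>0$ exactly when $\mu<0$, and this zero is stable. In HLB 20, the IFT applied to $F(z^2,y;z;\mu)=0$ gives $z=-\beta\mu/\gamma+O(\mu^2)$, which is positive exactly when $\mu<0$. There the trace is $\sim a_4/(2z)$ and the determinant is $\sim\gamma/(2z)$, so the equilibrium is a stable node. ∎

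## Appendix C: Proofs for slipping and fixed foci and folds

Neither open half-plane contains an equilibrium, so neither contains a cycle. Once the fixed point is located, the extremes and periods follow from Lemma III.2(a,b).

**Proof of Theorem V.1.** Since $d=\beta\mu+o(\mu)$, the segment $\Gamma$ is attracting for $\mu<0$ and repelling for $\mu>0$. Its ends are foci or invisible folds. So its closure is invariant in forward or backward time respectively, and no cycle meets it.

The substitution $(x,t,\mu)\mapsto(-x,-t,-\mu)$ exchanges the sides, preserves $\beta$ and reverses $\alpha$. The following argument allows a focus or a fold on either side, so we may take $\mu>0$. For $r=y-\zeta_R>0$,
$$P(r)=d+\Pi_L\big(\Pi_R(r)-d\big),\qquad P(0^+)=(1+E_L)\beta\mu+o(\mu).$$
By Lemma III.2, $P'=E_LE_R+o(1)$. For two folds, more precisely, $P'=1+\frac43\alpha r+o(r)+O(\mu)$. Integrating gives
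$$P-r\simeq\begin{cases}(1+E_L)\beta\mu+(E_LE_R-1)r&\text{(HLBs 5, 6)},\\ 2\beta\mu+\frac23\alpha r^2&\text{(HLB 7)}.\end{cases}$$
In the first case $E_LE_R-1$ has the sign of $\alpha$. Lemma III.1 gives (H).

Sliding on $\Gamma$ is determined by $N$:

- In HLB 5, $N=(\gamma+o(1))(y-\zeta_L)(y-\zeta_R)$.
- In HLB 6, $N=(a_{2L}b_{0R}+o(1))(y-\zeta_L)$.
- In HLB 7, $N_y=a_{2L}b_{0R}-a_{2R}b_{0L}+o(1)<0$, and the end values $-f_Rg_L$ and $f_Lg_R$ have opposite signs.

This locates the stationary solutions. For $\mu<0$, sliding has the direction of $N$, and an orbit starting near a point of $\Gamma$ lands on $\Gamma$ near that point. This gives the stated stability. For $\mu>0$ solutions escape from every point of $\Gamma$. ∎

**Proof of Theorem V.2.** There is no sliding, the origin is the only stationary solution, and $P=\Pi_L\circ\Pi_R$.

In HLBs 8 and 9, $D=\ln(P/r)$ is $C^1$ by Lemma III.2(b), and $D(0;\mu)=\ln(E_LE_R)$. The derivative of the latter at $\mu=0$ is $\pi\beta$ or $\pi\beta/\omega_L$ respectively. At $\mu=0$ we have $E_LE_R=1$, so
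$$D_r(0;0)=-(1+E_R)\chi_R+(1+E_L)E_R\chi_L=(1+E_R)\alpha .$$

In HLB 10, $\Pi_L$ is a decreasing involution, so $D=(\Pi_L-\Pi_R)/r^2$ has the sign of $P-r$. In Lemma III.2(c) the difference of the cubic coefficients is $O(\mu)$. Hence $D\simeq\frac23\beta\mu+\frac2{15}\alpha r^2$.

In each case $D(0^+;\mu)$ has the sign of $\mu$, which decides the stability of the origin. Lemma III.1 gives (H). ∎

## Appendix D: Proofs for hysteresis and time delay

Every cycle under consideration uses both fields. It crosses $x=0$ rightwards at some $(0,r)$ and overshoots under $F_L$. It then returns under $F_R$, overshoots under $F_R$, and returns under $F_L$ to $(0,P(r))$. Each overshoot covers a distance $\mu$ with hysteresis, or lasts a time $\mu$ with delay. Conversely, a fixed point of $P$ gives such a cycle.

**Proof of Theorem VI.1.** Put $x=\mu X$ and $t=\mu s$. Then $dX/ds=f_J(\mu X,y)$ and $dy/ds=\mu g_J(\mu X,y)$. All crossings are transversal, even at $\mu=0$. So the four durations in $s$, and $D=(P-r)/\mu=\int g\,ds$, are $C^2$ in $(r,\mu)$.

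At $\mu=0$, $y$ is frozen and $X$ sweeps an interval once in each direction. The length $\ell(r)$ of this interval is $2$ with hysteresis and $f_L-f_R$ with delay. Thus
$$D(r;0)=\ell\Big(\frac{g_L}{f_L}-\frac{g_R}{f_R}\Big)=\frac{\ell N}{|f_Lf_R|}\quad\text{at }(0,r).$$
This has a simple zero at $r=0$, with slope of the sign of $\alpha$. The IFT gives a unique fixed point $r=O(\mu)$ of the increasing map $P=r+\mu D$, and its stability. The period in $s$ is $\ell(1/a_{0L}-1/a_{0R})+O(\mu)$. ∎

**Proof of Theorem VI.2.** A rightward crossing has $r\ge0$. Let the first overshoot last a time $t_1$ and end at $(x_1,y_1)$. Along it $y\geq0$, $x=O(y^2)$ and $f_L\sim a_{2L}y$.

By Lemma III.2(d), the $C^1$ function
$$M=F_L\cdot\nabla K_R-2\kappa f_L$$
has $M=M_y=0$ at the origin. Thus $M=o(f_L)$ along the overshoot. The function $K_R$ is conserved on the return to $(0,s)$, where $s<0$. Hence
$$h_R(s)=h_R(r)+2\kappa x_1+\int_0^{t_1}M\,dt=h_R(r)+(2\kappa+o(1))x_1.\tag{8}$$
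If the second overshoot ends at $x=-x_2$, then in the same way
$$h_L(P)=h_L(s)+(2\kappa+o(1))x_2.\tag{9}$$
As $r$ increases, $y_1$ increases and $x_1$ does not decrease. Near $(x_1,y_1)$, $K_R$ increases in both variables. So $|s|$ increases with $r$, and likewise $P$ increases with $|s|$.

By (8) and (9), both $|s|$ and $P$ equal $r+o(r)+O(\sqrt{x_1+x_2})$. Adding the two equations and using $h_J=y^2-\frac23\sigma_Jy^3+o(y^3)$ gives
$$P^2-r^2=2\kappa(x_1+x_2)+\tfrac43\alpha r^3+o(x_1+x_2+r^3).\tag{10}$$

We also need the derivative when $x_1\asymp r^3$, so that $t_1\asymp r^2$. Along the overshoot $\partial_rx\sim a_{2L}t$ and $\partial_ry\sim1$. Thus $t_1'=0$ with delay, and $t_1'=O(t_1/r)$ with hysteresis. It follows that
$$\partial_r\int_0^{t_1}M\,dt=o(t_1)+o(r)\,t_1'=o(r^2),$$
and the same holds for the second overshoot. Differentiating (8) and (9) gives $s'\to-1$, $P'\to1$ and
$$(P^2-r^2)'=2\kappa(x_1+x_2)'+4\alpha r^2+o(r^2).$$

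With hysteresis, $x_1=x_2=\mu$. So $P(0)>0$ and
$$P^2-r^2\simeq4\kappa\mu+\tfrac43\alpha r^3 .$$

With delay, $x_1+x_2\asymp\mu(r+\mu)$, so (10) gives $P>r$ for $r\le\mu^{3/4}$. For larger $r$ we have $x_1+x_2\sim(a_{2L}+a_{2R})\mu r$. When $r^2\asymp\mu$ we also have $(x_1+x_2)'\sim(a_{2L}+a_{2R})\mu$. Hence
$$(P^2-r^2)/r\simeq2\kappa(a_{2L}+a_{2R})\mu+\tfrac43\alpha r^2 .$$

Since $\kappa>0$, Lemma III.1 gives the existence, uniqueness and stability claims, with $r\sim r_*$. The extremes and period follow from Lemma III.2(d) and $\dot y=b_{0J}+o(1)$. ∎

## Appendix E: Proofs for impulses and intersecting switching manifolds

In both settings the origin is the only stationary solution, and every cycle meets the positive $y$-axis. Let $P$ be the return map on that axis. We show that $D=\ln(P/r)$ is $C^1$ in $(r,\mu)$, that $D(0;\mu)=\Lambda(\mu)$, and that $D_r(0;0)$ is a positive multiple of $\alpha$. Then $P$ is increasing, the sign of $\Lambda$ decides the stability of the origin, and Lemma III.1 gives (H′).

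**Proof of Theorem VII.1.** The functions $\dot\rho/\rho$ and $\dot\theta$ are $C^1$ up to $\rho=0$, as are $R/r$ and $\Theta$. So $D$ and the flight time are $C^1$. At $r=0$ they equal $\Lambda$ and $(\phi+\frac{3\pi}2)/\omega$. At $\mu=0$,
$$\frac{d\ln\rho}{d\theta}=-\nu-\frac\rho\omega(\mathcal F+\nu\mathcal G)+o(\rho),$$
and $\rho\sim r\,{\rm e}^{-\nu(\theta+3\pi/2)}$ because $\Lambda(0)=0$. Integrating from $\Theta$ to $-\frac{3\pi}2$ and adding $\ln(R/r)$ gives $D=\alpha r+o(r)$. ∎

**Proof of Theorem VII.2.** Scaling space and time by $r$ shows that $D$ is $C^1$. An arc in quadrant $j$ joins points $(0,y)$ and $(x,0)$, and lies within $O(r^2)$ of its chord. Its mean slope $-y/x$ is therefore the value of $g_j/f_j$ at $(x/2,y/2)$, up to $O(r^2)$. Hence
$$\ln|y/x|=\ln|m_j|+\tfrac12\xi_jx+O(r^2).$$
Add these four equations with signs $-,+,-,+$. This gives $D(0;\mu)=\Lambda$.

At $\mu=0$, to leading order, the orbit meets the $x$-axis at $-r/m_1$ and $-r/m_4$. So $D_r(0;0)=\alpha/2$, and the fixed point is $r\sim-2\beta\mu/\alpha$. The four flight times are asymptotic to $-r/g_1$, $r/(f_2m_1)$, $-r/(f_3m_4)$ and $r/g_4$. ∎
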